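\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{ex}{Example}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\QC}{\mathbf{QC}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\lmax}{\lambda_{\max}}

\begin{document}

\title{\textbf{Nested Split Graphs in Sequential Network Design:\\ A Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A planner builds a network one link at a time and prefers networks with more walks and a larger spectral radius. The main theorem of Sun, Zhao and Zhou says that, under any discounting, it is optimal to keep the network a nested split graph throughout. We give a short proof under the original assumptions. A local rewriting of walks replaces their simultaneous induction, and no link-by-link algorithm is needed. The proof also closes a gap concerning disconnected networks. Finally, we show that their companion theorem on myopic planners needs a slightly stronger assumption, under which it too has a short proof.
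\end{abstract}

\section{Introduction}

When links are built one after another, every intermediate network contributes to welfare, and today's choice limits what can be reached tomorrow. A planner might therefore be expected to accept a poorly organized network for a while in order to obtain a better one later. \citet{SZZ}, henceforth SZZ, show that nestedness never has to be given up in this way. If the planner values walks and the spectral radius, some optimal path consists entirely of nested split graphs (NSGs), and every optimal path forms an NSG in each period with positive weight.

This paper gives a simpler proof of that result (Theorem~\ref{thm:NSG}). Like SZZ, we improve a network by handing to a node $i$ those neighbors of a node $j$ that $i$ lacks. The difficulty is to show that this creates more walks of every length $k\ge2$, even though a walk that uses the link $ij$ may have no obvious counterpart of the same length afterwards. SZZ carry four statements through a joint induction, expand the recursion twice when $i$ and $j$ are linked, and treat strictness by a further induction.

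Our proof has two steps. In the first (Lemma~\ref{lem:step}), we allow the counterpart to be \emph{shorter}. The number of steps saved can be read off the shortened walk, so padding it back to length $k$ loses no information. The resulting injection treats linked and unlinked pairs alike, and it misses one explicit walk, which gives strictness. In the second step (Lemma~\ref{lem:path}), we apply the operation to all periods at once until nothing moves, and compare utilities only at the end. Postponing the comparison matters, because a single reallocation can lower utility (Example~\ref{ex:gap}).

SZZ also state that a myopic planner forms quasi-complete graphs. Under their assumption this can fail because of a tie in walks of length two (Example~\ref{ex:star}). We prove it under a slight strengthening that deals with the tie (Theorem~\ref{thm:QC}). That part is not used for Theorem~\ref{thm:NSG}.

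\subsection*{Literature Review}

Two lines of work bear on the proof. The first is network design. \citet{BBD} use neighbor reallocation to show that efficient static networks are NSGs in games with local complementarities. SZZ, the closest work, pass to walks of each length and to formation paths. The plan of reallocating along a whole path is theirs. They also note that the operation preserves succession, although their proof checks feasibility through an algorithm. More recently, \citet{ACHR} compare walk-based welfare before and after moving links by means of an injection between sets of walks, assembled from a family of maps indexed by nodes.

The second is extremal graph theory, where NSGs are called threshold graphs and the operation is due to \citet{Kelmans}; see \citet{Csik11} for a survey. Our eigenvector argument is the standard one \citep{WXH,Csik09}, and our termination argument is the usual one for shifting \citep{Frankl}. For a related operation on trees, \citet{BT} prove that walk counts do not fall. Their injection distinguishes five types of walks, reflects blocks of a walk, and in one case extends a walk by a step. \citet{CL} reprove that result by an induction resembling the one in SZZ. For general graphs, \citet{BP} obtain an injection on homomorphisms by interchanging $i$ and $j$ locally. They discard certain homomorphisms that send a four-node path through $i$ and $j$, so for long walks their conclusion is asymptotic.

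Thus neither the use of an injection nor the local interchange originates here. What we add is the treatment of the walks on which the interchange fails: shorten them at each obstruction, pad them, and recover them as prefixes. The padding is borrowed from the usual proof of Kraft's inequality for prefix codes \citep[Chapter~5]{CT}.

Section~2 recalls the model, Section~3 states the results, and Section~4 discusses their scope. The Appendix contains the complete proofs.

\section{The Model}

A network on $N=\{1,\dots,n\}$ is a symmetric $0$--$1$ matrix $\bG=(g_{ij})$ with zero diagonal. One network \emph{succeeds} another if it has the same links and exactly one more. Fix $T\le n(n-1)/2$. A \emph{path} is a sequence $\bs=(\bG(t))_{t=1}^T$ in which $\bG(t)$ succeeds $\bG(t-1)$, where $\bG(0)=\mathbf{0}$. The set $S$ of paths is finite and nonempty.

\subsection{The Optimization Problem}

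Given weights $D(t)\ge0$ and a utility function $u$ on networks, the planner solves
\[
\max_{\bs\in S}\; v(\bs),\qquad v(\bs):=\sum_{t=1}^T D(t)\,u(\bG(t)).
\]
A \emph{walk} of length $k$ is a sequence of $k+1$ nodes in which consecutive nodes are linked. There are $W^k(\bG)=\one'\bG^k\one$ of them. Let $\lmax(\bG)$ be the spectral radius and let $\cong$ denote isomorphism. For networks with equally many links, write $\bH\succ\bG$ if
\[
W^k(\bH)>W^k(\bG)\ \text{ for all }k\ge2\qquad\text{and}\qquad\lmax(\bH)>\lmax(\bG).
\]
In this notation, the assumption of SZZ reads as follows.

\begin{ass}\label{ass:1}
If $\bH\succ\bG$, then $u(\bH)>u(\bG)$. If $\bH\cong\bG$, then $u(\bH)=u(\bG)$.
\end{ass}

\subsection{Notations}

For distinct nodes $i,j$ of $\bG$, the sets of their exclusive neighbors are
\[
A=\{l\ne i,j:\ g_{il}=1,\ g_{jl}=0\},\qquad B=\{l\ne i,j:\ g_{il}=0,\ g_{jl}=1\}.
\]

\begin{defin}
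The nodes $i,j$ are \emph{nested} if $A$ or $B$ is empty. A network is a \emph{nested split graph} if every two nodes are nested.
\end{defin}

All links of an NSG lie in one component, since non-isolated nodes in different components are not nested.

We use two textbook facts about a network $\bG$ with at least one link. They are the Rayleigh principle and the Perron--Frobenius theorem \citep[Chapters~4 and~8]{HJ}.
\begin{itemize}
\item[(F1)] $\lmax(\bG)$ is the maximum of $\bx'\bG\bx$ over unit vectors, and the maximizers are the unit eigenvectors for $\lmax(\bG)$. At least one is nonnegative; we call such a vector a \emph{Perron vector}.
\item[(F2)] If all links lie in one component, the Perron vector is unique, positive on that component, and zero elsewhere.
\end{itemize}

\section{Main Results}

\subsection{The Optimal Formation Process}

\begin{thm}[SZZ, Theorem 1]\label{thm:NSG}
Let Assumption~\ref{ass:1} hold.
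\begin{enumerate}
\item[(i)] There is an optimal path on which every network is an NSG.
\item[(ii)] If $D(r)>0$, then every optimal path forms an NSG in period $r$.
\end{enumerate}
\end{thm}

The proof uses the reallocation operator, which we write entrywise.

\begin{defin}
The network $\bH=\cT_{j\to i}(\bG)$ has
\[
h_{il}=\max\{g_{il},g_{jl}\},\qquad h_{jl}=\min\{g_{il},g_{jl}\}\qquad(l\ne i,j),
\]
and agrees with $\bG$ on all other pairs. That is, each link $jb$ with $b\in B$ becomes $ib$.
\end{defin}

Two properties can be read from the formula.
\begin{itemize}
\item[(P1)] The operator preserves the number of links and is entrywise monotone in $\bG$. Applying it to every network of a path therefore gives a path.
\item[(P2)] $\cT_{j\to i}(\bG)$ and $\cT_{i\to j}(\bG)$ differ only by exchanging the labels $i$ and $j$. If $i,j$ are nested, one of them equals $\bG$, so both are isomorphic to $\bG$.
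\end{itemize}

The first step concerns a single reallocation.

\begin{lem}\label{lem:step}
Suppose $i,j$ are not nested in $\bG$, and let $\bH=\cT_{j\to i}(\bG)$. Then
\begin{enumerate}
\item[(i)] $W^k(\bH)>W^k(\bG)$ for all $k\ge2$;
\item[(ii)] $\lmax(\bH)\ge\lmax(\bG)$, with strict inequality if $\bH$ is an NSG.
\end{enumerate}
\end{lem}

\begin{ex}
Let $\bG$ have the links $ai$, $ij$, $jb$, so that $\bH$ is a star centered at $i$. The walk $aijb$ cannot be turned into a walk of $\bH$ by interchanging $i$ and $j$. We shorten it to $aib$ and pad it to $aibi$. The pattern $aib$ reveals that a step was removed, and hence that the last step is padding. Our injection sends the $16$ walks of length three in $\bG$ to the $18$ in $\bH$, missing $iaib$ and $ibia$.
\end{ex}

Lemma~1 of SZZ asserts the strict inequality in (ii) without a condition on $\bH$, and their proof of the theorem infers that no reallocation lowers utility. Some condition is needed.

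\begin{ex}\label{ex:gap}
Let $\bG$ be the disjoint union of a triangle and two links $ia$ and $jb$. The spectral radius is $2$ both before and after applying $\cT_{j\to i}$. As there are finitely many networks on $N$, the utility $u=\lmax-\varepsilon W^2$ satisfies Assumption~\ref{ass:1} for small $\varepsilon>0$. The reallocation strictly lowers it.
\end{ex}

The second step needs a strict spectral gain only once, at the moment a network becomes an NSG. This is what Lemma~\ref{lem:step}(ii) supplies.

\begin{lem}\label{lem:path}
For every path $(\bG(t))_{t=1}^T$ there is a path $(\hat{\bG}(t))_{t=1}^T$ of NSGs such that $\hat{\bG}(t)\cong\bG(t)$ when $\bG(t)$ is an NSG, and $\hat{\bG}(t)\succ\bG(t)$ otherwise.
\end{lem}

Theorem~\ref{thm:NSG} follows by applying this lemma to an optimal path.

\subsection{Myopic Optimum}

Write $t=\binom p2+q$ with $0\le q<p$. The \emph{quasi-complete} graph $\QC(t)$ is the NSG formed by a clique on $1,\dots,p$ and links from node $p+1$ to $1,\dots,q$. These graphs form a path. A path is \emph{greedy} if each $\bG(t)$ maximizes $u$ among the successors of $\bG(t-1)$. The planner is \emph{myopic} if $v$ ranks paths lexicographically by $(u(\bG(1)),\dots,u(\bG(T)))$.

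Theorem~2 of SZZ states that, under Assumption~\ref{ass:1}, greedy paths and myopic optima are quasi-complete in every period. The next example shows that this assumption is not quite enough.

\begin{ex}\label{ex:star}
Let $n\ge4$, $T=3$ and $u=W^2-\lmax/n$. Since $W^2$ is an integer and $0\le\lmax<n$, Assumption~\ref{ass:1} holds. A greedy or myopic planner first builds two adjacent links. The third link maximizes $W^2$ by completing either a triangle or a star, both with $W^2=12$. Their spectral radii are $2$ and $\sqrt3$, so the planner chooses the star, whereas $\QC(3)$ is the triangle.
\end{ex}

It suffices to let the dominance relation tolerate this tie.

\begin{ass}\label{ass:2}
Isomorphic networks have equal utility, and $u(\bH)>u(\bG)$ whenever $\bH$ and $\bG$ have equally many links and
\begin{equation}\label{eq:weak}
W^2(\bH)\ge W^2(\bG),\qquad W^k(\bH)>W^k(\bG)\ \ (k\ge3),\qquad\lmax(\bH)>\lmax(\bG).
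\end{equation}
\end{ass}

This holds for the spectral radius and for every convergent sum $\sum_k\rho_kW^k$ with positive coefficients, such as aggregate Katz--Bonacich centrality.

\begin{thm}\label{thm:QC}
Under Assumption~\ref{ass:2}, a path is greedy if and only if $\bG(t)\cong\QC(t)$ for all $t$. These are also exactly the optimal paths of a myopic planner.
\end{thm}

The theorem rests on a one-period comparison. We reduce it to two candidate networks as SZZ do, and then compare them by a telescoping sum.

\begin{lem}\label{lem:QC}
If $\bG$ succeeds $\QC(t-1)$ and is not isomorphic to $\bH=\QC(t)$, then \eqref{eq:weak} holds.
\end{lem}

\section{Conclusion and Discussion}

The optimality of nested split graphs follows from one injection on walks, the Rayleigh principle, and the monotonicity of $\max$ and $\min$. The improving path in Lemma~\ref{lem:path} depends on neither $u$ nor $D$, so all planners satisfying Assumption~\ref{ass:1} weakly prefer it.

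The injection uses the fact that deleting a step does not change the weight of a walk, and neither does adding one. This is special to unweighted networks, and Example~2 of SZZ shows that the walk inequality can fail with weights. We do not address their extensions to weighted links or to nonlinear best responses, the latter of which their induction is also designed to cover.

\section*{Appendix A: Proofs}

\noindent\textbf{Proof of Lemma~\ref{lem:step}(i).}
Let $A$ and $B$ be the sets of exclusive neighbors in $\bG$; both are nonempty. In a walk of either network, a \emph{visit} is a maximal block of consecutive terms from $\{i,j\}$. Its \emph{flanks} are the terms just before and just after it, where these exist. A \emph{crossing} is a visit with one flank in $A$ and the other in $B$. Define
\[
\text{cost of a walk}=\text{its length}+\text{its number of crossings}.
\]
Appending a step destroys no crossing, so cost strictly increases along the prefixes of a walk.

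Given a walk $w$ of length $k\ge2$ in $\bG$, form $\varphi(w)$ by rewriting each visit as follows.
\begin{enumerate}
\item If no flank is in $B$, leave the visit unchanged.
\item If some flank is in $B$ and none is in $A$, interchange $i$ and $j$ within the visit.
\item A crossing, read from its flank $a\in A$ to its flank $b\in B$, has the form $a\,(ij)^m\,b$ with $m\ge1$. Delete the $j$ next to $b$.
\end{enumerate}
Afterwards each flank in $A\cup B$ stands next to $i$, and any other flank is linked to both $i$ and $j$. So $\varphi(w)$ is a walk of $\bH$. No visit disappears and no term outside the visits changes. The flanks thus show which rule was used, and each rule can be undone, so $\varphi(w)$ determines $w$. One step is lost per crossing, so $\varphi(w)$ has cost $k$.

Pad $\varphi(w)$ to length $k$ by moving back and forth along its last link. Then $\varphi(w)$ is the only prefix of the padded walk with cost $k$. We have therefore injected the walks of length $k$ in $\bG$ into those walks of length $k$ in $\bH$ that have a prefix of cost $k$ (possibly the whole walk).

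Finally, take $a\in A$ and $b\in B$, and consider the walk $\cdots a\,i\,a\,i\,b$ of length $k$ in $\bH$, which alternates between $a$ and $i$ until its last step. Its cost is $k+1$, and its proper prefixes cost at most $k-1$. It is not in the image, so $W^k(\bH)>W^k(\bG)$. \hfill$\Box$

\bigskip
\noindent\textbf{Proof of Lemma~\ref{lem:step}(ii).}
Let $\bx$ be a Perron vector of $\bG$. By (P2) we may assume $x_i\ge x_j$. By (F1),
\[
\lmax(\bH)-\lmax(\bG)\ \ge\ \bx'(\bH-\bG)\bx\ =\ 2(x_i-x_j)\sum_{b\in B}x_b\ \ge\ 0.
\]
If the two radii are equal, then $\bx$ is also a Perron vector of $\bH$, so $\bH\bx=\bG\bx$. Coordinate $i$ of this equation gives $\sum_{b\in B}x_b=0$. When $\bH$ is an NSG this contradicts (F2), because $B$ is nonempty and its nodes are not isolated in $\bH$. \hfill$\Box$

\bigskip
\noindent\textbf{Proof of Lemma~\ref{lem:path}.}
As long as some $\cT_{j\to i}$ with $i<j$ changes a network of the current path, apply it to all networks of that path. By (P1) the result is a path. The sum of the endpoint labels of all links in all periods strictly falls, so the process stops. The final path has $\hat g_{il}(t)\ge\hat g_{jl}(t)$ for all $i<j$ and $l\ne i,j$, so it consists of NSGs.

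Fix $t$ and follow the network of period $t$ through the process. By (P2), a step on a nested pair only relabels it. If $\bG(t)$ is an NSG, every step is of this kind. Otherwise some step acts on a non-nested pair, and the last such step produces a copy of the NSG $\hat{\bG}(t)$. By Lemma~\ref{lem:step}, each such step raises every $W^k$ with $k\ge2$ without lowering $\lmax$, and the last one raises $\lmax$. Hence $\hat{\bG}(t)\succ\bG(t)$. \hfill$\Box$

\bigskip
\noindent\textbf{Proof of Theorem~\ref{thm:NSG}.}
Optimal paths exist because $S$ is finite. Let $\bs$ be any of them, and let $\hat{\bs}$ be given by Lemma~\ref{lem:path}. By Assumption~\ref{ass:1}, $u(\hat{\bG}(t))\ge u(\bG(t))$ for all $t$, strictly when $\bG(t)$ is not an NSG. So $\hat{\bs}$ is optimal, which proves (i). If $D(r)>0$ and $\bG(r)$ were not an NSG, we would have $v(\hat{\bs})>v(\bs)$. This proves (ii). \hfill$\Box$

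\bigskip
\noindent\textbf{Proof of Lemma~\ref{lem:QC}.}
\emph{Reduction.} Necessarily $t\ge2$. If $\bG$ is not an NSG, apply Lemma~\ref{lem:path} to the path $(\QC(1),\dots,\QC(t-1),\bG)$. It gives an NSG $\hat{\bG}\succ\bG$ that succeeds a copy of $\QC(t-1)$. Either $\hat{\bG}\cong\bH$ and we are done, or it suffices to treat $\hat{\bG}$. So assume $\bG$ is an NSG.

Write $t-1=\binom p2+q$ with $0\le q<p$, and put $a=q+1$, $b=p+1$, $c=p+2$. The new link of $\bG$ does not join $b$ to the clique, since $\bG\not\cong\bH$. After relabeling isolated nodes, it joins $c$ to some node $z$. As all links lie in one component, $z$ was not isolated before. This forces $q\ge1$, since otherwise $\bG\cong\bH$. If $z>q$, then $1$ and $z$ are not nested: only $z$ is linked to $c$, while only $1$ is linked to $b$ (if $z\le p$) or to $a$ (if $z=b$). Hence $z\le q$, and by symmetry we take $z=1$.

Thus $\bH$ arises from $\bG$ by replacing the link $1c$ with $ab$. In $\bH$, nodes $1$ and $a$ are interchangeable and $c$ is isolated. In $\bG$, every neighbor of $c$ is a neighbor of $b$, and every neighbor of $b$ is a neighbor of $a$. Let $\bx$ be any of the vectors $\bx^m:=\bH^m\one$ or the Perron vector of $\bH$. Let $\by$ be any of the vectors $\by^m:=\bG^m\one$ or the Perron vector of $\bG$. Then $x_a=x_1$, $x_b>0$ and $y_a\ge y_b\ge y_c>0$, so
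\begin{equation}\label{eq:bil}
\bx'(\bH-\bG)\by=x_by_a+x_1(y_b-y_c)-x_cy_1\ \ge\ x_by_a-x_cy_1.
\end{equation}
Except for $\bx=\bx^0$, we have $x_c=0$ and the right side is positive.

\emph{Spectral radius.} For the two Perron vectors, the left side of \eqref{eq:bil} equals $(\lmax(\bH)-\lmax(\bG))\,\bx'\by$. Hence $\lmax(\bH)>\lmax(\bG)$.

\emph{Walks.} For $k\ge2$, telescoping gives
\[
W^k(\bH)-W^k(\bG)=\sum_{m=0}^{k-1}(\bx^m)'(\bH-\bG)\,\by^{k-1-m}.
\]
The terms with $m\ge2$, which are present exactly when $k\ge3$, are positive. Put $\by=\by^{k-2}$. By \eqref{eq:bil} and $x^1_b=q+1\ge2$, the terms with $m=0,1$ sum to at least
\[
(\bG\by)_a-(\bG\by)_1+2y_a=(y_1-y_a-y_b-y_c)+2y_a\ \ge\ y_1-y_c=y_c^{k-1}-y_c^{k-2}.
\]
This is nonnegative, because every walk starting at $c$ can be extended by a step. \hfill$\Box$

\bigskip
\noindent\textbf{Proof of Theorem~\ref{thm:QC}.}
By Lemma~\ref{lem:QC} and Assumption~\ref{ass:2}, the best successors of a copy of $\QC(t-1)$ are exactly those isomorphic to $\QC(t)$. Induction on $t$ gives the first claim. All greedy paths therefore have the same utility stream. Any other path has strictly lower utility in the first period in which it is not quasi-complete, which gives the second claim. \hfill$\Box$

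\end{document}
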